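\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{{\mathbb F}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\sel{{\mathfrak{sl}}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\z{{\mathfrak z}}

\begin{document}

\title[Uniserial representations via binary forms]{Faithful uniserial representations of conformal Galilei algebras via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By evaluating one differential operator on monomials, we give a short and elementary proof of the classification, due to Cagliero, Guti\'errez Frez and Szechtman, of the faithful uniserial modules of $\sel(2)\ltimes\h_n$, where $\h_n$ is a Heisenberg Lie algebra.
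\end{abstract}

\maketitle

\section{Introduction}

The ground field $\F$ is any field of characteristic zero, and every module is finite dimensional over $\F$.

A module $V$ is \emph{uniserial} when its submodules form a chain
\[
0=V_0\subset V_1\subset\cdots\subset V_\ell=V.
\]
This chain is then the socle series of $V$. The irreducible modules $V_1/V_0,\dots,V_\ell/V_{\ell-1}$ are the \emph{socle factors} of $V$, and $\ell$ is its \emph{length}.

Write $V(a)$ for the irreducible $\sel(2)$-module of dimension $a+1$. Let $n\ge1$ and $m=2n-1$. The Heisenberg Lie algebra $\h_n$, of dimension $2n+1$ and with center $\z$, carries an action of $\sel(2)$ by derivations for which $\h_n=V(m)\oplus\z$. The semidirect product $\g=\sel(2)\ltimes\h_n$ is a centrally extended conformal Galilei algebra.

Cagliero and Szechtman \cite{CS} classified the uniserial modules of $\g/\z=\sel(2)\ltimes V(m)$, which are the non-faithful uniserial $\g$-modules. The faithful ones were then found by Cagliero, Guti\'errez Frez and Szechtman \cite[Theorem 1.1]{CGS}, whose result underlies the study of tensor products in \cite{CGR}. The purpose of this paper is to give a simpler proof of that result, which reads as follows.

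\begin{theorem}[\cite{CGS}]\label{main}
A faithful uniserial $\g$-module has length $3$, and its sequence of socle factors appears in this table:

\medskip
\noindent
\begin{tabular}{ll}
$m=1:$ & $V(a),V(a+1),V(a)$ \ or \ $V(a+1),V(a),V(a+1)$, \ where $a\ge0$.\\[1mm]
$m\ge3:$ & $V(0),V(m),V(0)$ \ or \ $V(1),V(m\pm1),V(1)$.\\[1mm]
$m=3:$ & in addition, $V(4),V(3),V(4)$.
\end{tabular}

\medskip
\noindent
Conversely, every sequence in the table belongs to a faithful uniserial $\g$-module, which is unique up to isomorphism.
\end{theorem}

Theorem \ref{main} is obtained by combining Theorems \ref{unique}, \ref{exist} and \ref{length}.

The only earlier proof we know of is that of \cite{CGS}. It relies on two substantial results of \cite{CS}: an interpretation of the Racah--Wigner $6j$-symbol, established there by a long computation, and the classification of the uniserial $\sel(2)\ltimes V(m)$-modules. It also needs a study of zeros of the $6j$-symbol through the Biedenharn--Elliott identity, and six families of explicit matrices. None of this is needed below. We assume only the basic representation theory of $\sel(2)$, up to the Clebsch--Gordan decomposition, and the fact that $\h_n$ acts trivially on irreducible $\g$-modules.

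The idea is to evaluate a single bracket, instead of splitting $\Lambda^2V(m)$ into irreducible components. View the socle factors as spaces of binary forms. From one factor to the preceding one, the highest and lowest weight vectors of $V(m)$ act as $x^{m-q}\partial_y^q$ and $y^{m-q}(-\partial_x)^q$ for some $q$. Their bracket, which spans $\z$, is thus given on monomials by a formula with two terms, namely \eqref{K}. Uniqueness, existence and the bound on the length are all read off from it.

\medskip
\noindent\textbf{Example:} For $m=3$ and the sequence $V(4),V(3),V(4)$, the bracket is the operator
\[
(x^2\partial_y)(y\partial_x^2)+(y^2\partial_x)(x\partial_y^2)
\]
on binary quartics. It multiplies $x^iy^j$ by $i(i-1)(j+1)+j(j-1)(i+1)$. The exceptional module exists because this number is $12$ for all five monomials of degree $4$.

\medskip

Several ingredients come from earlier work. The operators above are the classical transvectants; see \cite[\S7]{AC} for their relation to the $6j$-symbol. The block matrix setting, Lemma \ref{criterion} and the rescaling of blocks are from \cite[\S\S2--3]{CS}. The device of checking only the bracket of the two extreme weight vectors is used for one family of modules in \cite[\S5]{CS}. The first paragraph of the proof of Theorem \ref{unique} follows \cite[\S3]{CGS}, and Case 2 of Theorem \ref{length} extends to all $m$ an argument given for $m=1$ in \cite[\S5]{CGS}. Our contribution is the use of \eqref{K} in place of the $6j$-symbol, together with a periodicity argument that makes the non-faithful classification unnecessary.

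\section{Preliminaries}

\subsection{Matrix form of a uniserial representation}\label{blocks}
If $\mathfrak r$ is the solvable radical of a finite dimensional Lie algebra $\mathfrak l$, then $[\mathfrak l,\mathfrak r]$ acts as zero on every irreducible $\mathfrak l$-module \cite[Ch.~I, \S5, Th.~1]{Bo}. For $\mathfrak l=\g$ this ideal is $\h_n$.

Let $0=V_0\subset\cdots\subset V_\ell=V$ be a composition series of a $\g$-module, and choose $\sel(2)$-submodules $W_i$ with $V_i=V_{i-1}\oplus W_i$. By the fact just quoted, each $W_i$ is irreducible and $\h_n$ acts on $W_1\oplus\cdots\oplus W_\ell$ by strictly upper triangular block matrices. The block $(i,i+1)$ of the action of $V(m)$ is an $\sel(2)$-homomorphism
\[
X_i:V(m)\to\Hom(W_{i+1},W_i),\qquad 1\le i<\ell.
\]

\begin{lemma}\label{criterion}
$V$ is uniserial if and only if every $X_i$ is non-zero.
\end{lemma}

\begin{proof}
If $X_i=0$, then $V_{i-1}\oplus W_{i+1}$ is stable under $\sel(2)$ and $V(m)$, which generate $\g$. It is thus a submodule, and it is not comparable with $V_i$.

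Suppose all $X_i\ne0$. The common kernel of the operators $X_i(v)$ is a proper $\sel(2)$-submodule of $W_{i+1}$, hence zero. So a submodule $U$ that meets $V_{i+1}\setminus V_i$ also meets $V_i\setminus V_{i-1}$. If $j$ is minimal with $U\subseteq V_j$, then $U$ meets $V_i\setminus V_{i-1}$ for all $1\le i\le j$. Hence $U$ has length $j$, and $U=V_j$.
\end{proof}

\subsection{Binary forms}\label{forms}
We take $V(a)$ to be the space of forms of degree $a$ in $\F[x,y]$, with
\[
e=x\partial_y,\qquad h=x\partial_x-y\partial_y,\qquad f=y\partial_x,
\]
and we write $v_+=x^m$ and $v_-=y^m$ for the extreme weight vectors of $V(m)$.

By the Clebsch--Gordan decomposition of $V(m)\otimes V(c)$, there is a non-zero $\sel(2)$-homomorphism $V(m)\to\Hom(V(c),V(b))$ exactly when
\begin{equation}\label{CG}
b=c+m-2q\quad\text{for an integer } q \text{ with } 0\le q\le\min\{m,c\},
\end{equation}
and it is unique up to a scalar. It can be normalized to a map $T_q$ satisfying
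\begin{equation}\label{T}
T_q(v_+)=x^{m-q}\partial_y^q,\qquad T_q(v_-)=y^{m-q}(-\partial_x)^q.
\end{equation}
Indeed, the operators $x$ and $\partial_y$ commute with $e$ and have weight $1$. So $x^{m-q}\partial_y^q$, which does not kill $y^c$, is a highest weight vector of weight $m$, and we may take it as $T_q(v_+)$. Moreover, $\operatorname{ad}f$ sends $x\mapsto y\mapsto0$ and $\partial_y\mapsto-\partial_x\mapsto0$. Since $f^mv_+=m!\,v_-$, the Leibniz rule gives the second formula.

\subsection{The Lie algebra \texorpdfstring{$\g$}{g}}\label{lie}
The bracket $V(m)\times V(m)\to\z$ is non-degenerate and $\sel(2)$-invariant, so it pairs opposite weights. Hence
\[
z=[v_+,v_-]
\]
spans $\z$, and it is central in $\g$. The summands of $\g=\sel(2)\oplus V(m)\oplus\z$ are pairwise non-isomorphic irreducible $\sel(2)$-modules, so a non-zero ideal contains one of them. It then contains $z$, because $[\sel(2),V(m)]=V(m)$ and $[V(m),V(m)]=\z$. Thus a $\g$-module is faithful if and only if $z$ does not act as zero.

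\subsection{The bracket of the extreme weight vectors}\label{bracket}
Call a triple $(a,b,c)$ \emph{compatible} if there are integers $p,q$ with
\[
a=b+m-2p,\quad b=c+m-2q,\quad 0\le p\le\min\{m,b\},\quad 0\le q\le\min\{m,c\}.
\]
For such a triple, define
\[
K(a,b,c)=T_p(v_+)T_q(v_-)-T_p(v_-)T_q(v_+)\ \in\ \Hom(V(c),V(a)).
\]

These operators arise as follows. Let $V$ be uniserial with socle factors $V(a_1),\dots,V(a_\ell)$, and identify each $W_i$ with $V(a_i)$. By Lemma \ref{criterion} and \S\ref{forms}, $X_i$ is a non-zero multiple of $T_{q_i}$, where $a_i=a_{i+1}+m-2q_i$. Rescaling the identifications one after another, we may and always will assume that
\begin{equation}\label{normal}
X_i=T_{q_i},\qquad 1\le i<\ell.
\end{equation}
As $z=[v_+,v_-]$, the blocks $(i,j)$ of $z$ vanish for $j<i+2$, and
\begin{equation}\label{zblock}
\text{the block $(i,i+2)$ of $z$ is } K(a_i,a_{i+1},a_{i+2}).
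\end{equation}

By \eqref{T}, the operator $K(a,b,c)$ sends the monomial $x^iy^j$, where $i+j=c$, to
\begin{equation}\label{K}
p!\,q!\left[(-1)^q\binom iq\binom{j+m-q}{p}-(-1)^p\binom jq\binom{i+m-q}{p}\right]x^{i+r}y^{j+r}.
\end{equation}
Here $r=m-p-q$, and both terms vanish if $i+r$ or $j+r$ is negative.

When $a=c$ we have $p+q=m$, which is odd. So $r=0$ and the two terms have the same sign: $K(a,b,a)$ multiplies $x^{a-j}y^j$ by $(-1)^q\,p!\,q!\,\kappa_j$, where
\begin{equation}\label{kappa}
\kappa_j=\binom{a-j}{q}\binom{j+p}{p}+\binom jq\binom{a-j+p}{p},\qquad 0\le j\le a.
\end{equation}

\begin{prop}\label{key}
Let $(a,b,c)$ be compatible, with $p,q$ as above.
\begin{enumerate}[(i)]
\item If $a=c$, then $K(a,b,c)$ multiplies $x^a$ by a non-zero integer of sign $(-1)^q$.
\item If $K(a,b,c)=0$, then $a\ne c$ and $b-m\in\{a,c\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) holds because $\kappa_0\ge\binom aq>0$, and it gives $a\ne c$ in (ii).

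Suppose $b-m\notin\{a,c\}$, which means that $p<m$ and $q>0$. Take $j=\max\{0,p+q-m\}$ and $i=c-j$. Then $i$ equals $c$ or $b-p+q$, so $i\ge q$. Also $j+m-q\ge p$. The first term of \eqref{K} is therefore non-zero, while the second is zero because $j<q$. Thus $K(a,b,c)\ne0$.
\end{proof}

\section{Uniqueness of the faithful uniserial modules of length 3}

\begin{theorem}\label{unique}
The socle factors $V(a),V(b),V(c)$ of a faithful uniserial $\g$-module $V$ of length $3$ form one of the sequences in Theorem \ref{main}, and they determine $V$ up to isomorphism.
\end{theorem}

\begin{proof}
By \eqref{zblock}, $z$ acts through the single block $K(a,b,c)$. This block is non-zero and commutes with $\sel(2)$, so $c=a$ and $K(a,b,a)$ is a scalar. The block $(1,3)$ of the action of $V(m)$ vanishes, since the weights of $V(m)$ are odd and those of $\Hom(V(a),V(a))$ are even. Hence \eqref{normal} determines the action of $V(m)$, and so that of $\g$, in terms of $a$ and $b$.

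If $m=1$ or $a\le1$, the values of $b$ allowed by \eqref{CG} are those in the table. Assume then that $m\ge3$ and $a\ge2$. As $K(a,b,a)$ is a scalar, the numbers \eqref{kappa} satisfy $\kappa_0=\kappa_1=\kappa_2$.

If $q=0$, then $p=m$ and $\kappa_0-\kappa_1=\binom{a+m-1}{m-1}-m\ge\binom{m+1}{2}-m>0$. If $q=1$, then $\kappa_1\ge(a-1)m>a=\kappa_0$. So $q\ge2$, and
\[
\kappa_0=\binom aq,\qquad \kappa_1=(p+1)\binom{a-1}{q}.
\]
The equality $\kappa_0=\kappa_1$ now says that $a=(p+1)(a-q)$, that is,
\begin{equation}\label{first}
p(a-q)=q.
\end{equation}
If $q\ge3$, then $\kappa_2=\binom{p+2}{2}\binom{a-2}{q}$, and $\kappa_2=\kappa_1\neq0$ gives $2(a-1)=(p+2)(a-1-q)$. This means $p(a-q-1)=2q$, against \eqref{first}. Therefore $q=2$. By \eqref{first}, the odd number $p=m-2$ divides $2$. Thus $p=1$ and $a=4$, whence $m=3$ and $b=3$.
\end{proof}

\section{Construction of the faithful uniserial modules of length 3}

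\begin{theorem}\label{exist}
Each sequence $V(a),V(b),V(a)$ in Theorem \ref{main} is the sequence of socle factors of a faithful uniserial $\g$-module.
\end{theorem}

\begin{proof}
In each case $(a,b,a)$ is compatible, with $q=(a+m-b)/2$ and $p=m-q$. We claim that $\kappa_j$ does not depend on $j$. Since $\kappa_j=\kappa_{a-j}$, this is clear for $a\le1$. For $m=1$ we have $\kappa_j=a+2$ if $q=0$, and $\kappa_j=a$ if $q=1$. In the remaining case $(a,p,q)=(4,1,2)$ and $\kappa_0=\kappa_1=\kappa_2=6$. Hence $K(a,b,a)=\lambda I$, and $\lambda\ne0$ by Proposition \ref{key}(i).

Let $V=V(a)\oplus V(b)\oplus V(a)$ and define $R:\g\to\gl(V)$ by
\[
R(s+v+tz)=\begin{pmatrix}s&T_p(v)&t\lambda I\\0&s&T_q(v)\\0&0&s\end{pmatrix},\qquad s\in\sel(2),\ v\in V(m),\ t\in\F.
\]
This map is $\sel(2)$-equivariant and $R(z)$ commutes with $R(\g)$. So $R$ is a representation provided that the $\sel(2)$-homomorphism
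\[
V(m)\otimes V(m)\to\gl(V),\qquad u\otimes v\mapsto[R(u),R(v)]-R([u,v])
\]
is zero. Its kernel $N$ contains $v_+\otimes v_-$, because $K(a,b,a)=\lambda I$. Applying powers of $e$ gives $v_+\otimes V(m)\subseteq N$. If $u\otimes V(m)\subseteq N$, then also $fu\otimes V(m)\subseteq N$, as $fu\otimes v=f(u\otimes v)-u\otimes fv$. Thus $N=V(m)\otimes V(m)$. The resulting module is uniserial by Lemma \ref{criterion} and faithful by \S\ref{lie}.
\end{proof}

\section{Non-existence of faithful uniserial modules of other lengths}

\begin{theorem}\label{length}
Every faithful uniserial $\g$-module has length $3$.
\end{theorem}

\begin{proof}
Let $V$ be such a module, with submodules $V_0\subset\cdots\subset V_\ell$ and socle factors $V(a_1),\dots,V(a_\ell)$. The central element $z$ acts as a non-zero $\g$-endomorphism of $V$ whose blocks $(i,j)$ vanish for $j<i+2$. Hence $\ell\ge3$, and the kernel of $z$ is $V_k$ for some $2\le k<\ell$. For $k\le i\le\ell$, the submodule $zV_i\simeq V_i/V_k$ has length $i-k$, so $zV_i=V_{i-k}$. Comparing the socle factors of $V/V_k$ and $V_{\ell-k}$, we obtain
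\begin{equation}\label{period}
a_{i+k}=a_i,\qquad 1\le i\le\ell-k.
\end{equation}
It suffices to exclude the following two cases.

\medskip
\noindent{\sc Case 1.} $k\ge3$. All blocks $(i,i+2)$ of $z$ are then zero. By \eqref{zblock} and Proposition \ref{key}(ii),
\[
a_{i-1}\ne a_{i+1}\quad\text{and}\quad a_i-m\in\{a_{i-1},a_{i+1}\},\qquad 2\le i\le k.
\]
So from any interior term of $a_1,\dots,a_{k+1}$ we can step to a neighbor that is smaller by $m$. Repeating this, we must arrive at $a_1$ or at $a_{k+1}=a_1$. Hence all these terms are congruent modulo $m$. By \eqref{CG}, the differences $a_{i+1}-a_i$, $1\le i\le k$, are odd and at most $m$ in absolute value, so each is $\pm m$. They all have the same sign, because $a_{i-1}\ne a_{i+1}$. This contradicts $a_{k+1}=a_1$.

\medskip
\noindent{\sc Case 2.} $k=2$ and $\ell\ge4$. By \eqref{period} we may write $(a_1,a_2,a_3,a_4)=(a,b,a,b)$. Then $X_1=X_3=T_p$ and $X_2=T_q$, with $p+q=m$. The blocks $(1,3)$ and $(2,4)$ of $z$ are $K(a,b,a)$ and $K(b,a,b)$. They commute with $\sel(2)$, so they are scalars, say $\lambda$ and $\mu$. By Proposition \ref{key}(i), these are non-zero integers of signs $(-1)^q$ and $(-1)^p$. As $p+q$ is odd, $\lambda\ne\mu$. The block $(1,4)$ of the commutator of the actions of $z$ and $v_+$ is therefore
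\[
\lambda X_3(v_+)-\mu X_1(v_+)=(\lambda-\mu)T_p(v_+)\ne0.
\]
This is impossible, since $z$ is central.
\end{proof}

\end{document}
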